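\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title{Input and output with arbitrary Fermion beams: The white noise limit without Gaussian statistics or decay of correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The white noise input-output theory of Fermion fields is derived for every stationary ergodic beam. No Gaussian factorization, thermal equilibrium or decay of correlations is assumed. For almost every transition frequency of a weakly coupled finite system, all joint correlation functions of the system, the input and the output converge to those of the Fermionic Ito equation. The exceptional frequencies cannot be dispensed with, and the corresponding statement for Bosons is false. The main tool is an exact substitute for Wick's theorem, valid in any state of a Fermi field.
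\end{abstract}

\section{Introduction}

Input-output theory \cite{GC} describes a damped quantum system through the travelling fields which enter and leave it. Gardiner \cite{G} extended the theory to Fermion fields, and obtained the corresponding Ito equations and master equation. The statistics of the input enter his treatment as a postulate: increments of the field over disjoint time intervals are taken to be independent and thermal. A beam from an interacting or modulated source has no reason to be of this kind. Its correlation functions need not factorize, and they need not decay.

We show here that the postulate is a consequence of weak coupling, ergodicity and the anticommutation relations. At almost every frequency, \emph{any} stationary ergodic Fermion beam acts on a weakly coupled system as Fermionic white noise. The only property of the beam which survives is its occupation spectrum. The result covers the master equation and all correlation functions of the system and of the resonant input and output modes, in any time order. It is stated in Sect.~\ref{sec:thm}.

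The derivation has three parts. We first find an exact recursion for the correlation functions of an arbitrary Fermion beam. From it we show that narrow band modes become Gaussian, and that the rest of the spectrum produces only a level shift which does not fluctuate. Finally we control the evolution operator using the first two orders of perturbation theory alone, so that no Dyson series has to be summed.

The earlier rigorous derivations known to us are of two kinds. The first assumes a Gaussian bath whose two-point function is integrable in time. This includes the master equation of Davies \cite{Davies}, the Fermionic stochastic limits of Accardi, Frigerio and Lu \cite{AFL} and of Gough and Sobolev \cite{GS}, the Bosonic limit of Derezi\'nski and De Roeck \cite{DDR}, and recent error bounds such as \cite{AN}. The second allows non-Gaussian baths, but assumes decay of the correlation functions of every order. Facchi, Ligab\`o and Yuasa \cite{FLY} bound the connected correlation functions by products of decaying two-point functions, and Reese \cite{Reese} bounds the correlation functions by sums of products of exponentials. These two papers apply to more general reservoirs than ours, and they exclude no frequencies. For a Fermi field we remove the decay hypotheses altogether, even for the two-point function, at the price of a set of frequencies of measure zero.

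Several of our ideas have antecedents. Bounding a cubic Fermion operator by its anticommutator is due to Bell \cite{Bell}, and was used by Christiansen \cite{Chr} to bound two-body density matrices; see \cite{Vis} for higher density matrices. The passage from a Poincar\'e inequality to an integration by parts formula follows the construction of Stein kernels in \cite{CFP}. Hudson \cite{Hudson} proved a central limit theorem for independent Fermion modes. Peligrad and Wu \cite{PW} used Carleson's theorem to prove a central limit theorem at almost every frequency for classical processes which forget their remote past. The doubling argument of Sect.~\ref{sec:qsde} is adapted from the theory of rough paths \cite{Lyons,Davie}, which has been applied to noncommuting noise in \cite{DS}.

\section{Stationary beams of Fermions}

\subsection{The input field}

We put $\hbar=1$, and label the modes of the field by their frequency $\theta$, with $[f_0(\theta),f_0^\dagger(\theta')]_+=\delta(\theta-\theta')$. The input field at time $v$ is
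\begin{equation}
f(v)=\frac1{\sqrt{2\pi}}\int f_0(\theta)\,\rme^{-\rmi\theta v}\,d\theta .
\end{equation}
For massive particles, $f_0(\theta)$ is the destruction operator of wavenumber $k(\theta)$ multiplied by $(dk/d\theta)^{1/2}$, and the negative frequencies are supplied by empty, uncoupled modes. Dispersion is therefore treated exactly.

It is convenient to handle creation and destruction operators together. For $p=(p_+,p_-)$ in $\hh=L^2(\mathbb R;\mathbb C^2)$ we write
\begin{equation}
B(p)=\int\{p_+(v)f^\dagger(v)+p_-(v)f(v)\}\,dv,\qquad \bar p=(p_-^*,p_+^*).
\end{equation}
Then
\begin{equation}\label{CAR}
B(p)^\dagger=B(\bar p),\qquad [B(p)^\dagger,B(p')]_+=\la p,p'\ra,\qquad \|B(p)\|\le\|p\| .
\end{equation}
The basis vectors of $\mathbb C^2$ are called $\mathbf n_\pm$. The Fourier transform is $\hat p(\theta)=\int p(v)\rme^{\rmi\theta v}dv$, so that the shift $(S_sp)(v)=p(v-s)$ multiplies $\hat p$ by $\rme^{\rmi\theta s}$.

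\subsection{Stationarity and ergodicity}

A \emph{beam} is a state of the field which is invariant under the shifts, and in which odd products of fields have mean zero. We represent it in the usual way \cite{BR} by a cyclic vector $\Omega$ in a separable Hilbert space $\HH$. There is then a unitary group
\begin{equation}
V_s=\int\rme^{\rmi qs}E(dq),\qquad V_s\Omega=\Omega,\qquad V_sB(p)V_s^\dagger=B(S_sp).
\end{equation}
The beam is \emph{ergodic} if the multiples of $\Omega$ are the only invariant vectors. This says that infinite time averages do not fluctuate, and it does not require any correlation to decay. The countably many numbers $q$ with $E(\{q\})\ne0$ will be called the \emph{lines} of the beam.

By stationarity and (\ref{CAR}), the form $\la B(p)^\dagger B(p')\ra$ is given in frequency space by multiplication with a bounded $2\times2$ matrix. In particular
\begin{equation}\label{N}
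\la f_0^\dagger(\theta)f_0(\theta')\ra=N(\theta)\delta(\theta-\theta'),\qquad 0\le N(\theta)\le1 .
\end{equation}
The occupation spectrum $N$ is measurable, and nothing more is assumed about it.

\subsection{An identity for odd operators}

Let $\Lambda=\bigoplus_r\Lambda^r$ be the exterior algebra of $\hh$, with the Fock space scalar product. Let $\iota(p)$ be the adjoint of exterior multiplication by $p$. We regard the elements of $\hh$ as Grassmann numbers, which anticommute with each other and with all the fields. The quantities $p+B(p)$ then have the same anticommutators as the $B(p)$. The substitution $B(p)\to p+B(p)$ therefore defines an algebra homomorphism $D$ on polynomials in the fields. For $x=B(p_1)\cdots B(p_n)$ it gives
\begin{equation}\label{D}
Dx=\sum_{J\subset\{1,\dots,n\}}\sgn(J)\;p_J\otimes x_{J^c}.
\end{equation}
Here $p_J$ is the ordered exterior product of the $p_j$ with $j\in J$, $x_{J^c}$ is the product of the remaining fields, and $\sgn(J)$ is the sign of the permutation which brings $J$ to the front. The part with $|J|=r$ is written $D_rx$.

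We claim that every \emph{odd} polynomial $x$ satisfies
\begin{equation}\label{identity}
\|x\Omega\|^2+\|x^\dagger\Omega\|^2+\sum_{r=2,4,\dots}\|(D_rx)\Omega\|^2=\sum_{r=1,3,\dots}\|(D_rx)\Omega\|^2 .
\end{equation}
To prove this, introduce the operator valued form
\begin{equation}
(\xi\otimes x\,|\,\xi'\otimes y)=(-1)^r\la\xi,\xi'\ra\,x^\dagger y,\qquad \xi\in\Lambda^r .
\end{equation}
With respect to this form, the adjoint of left multiplication by $p+B(p)$ is $B(p)^\dagger-\iota(p)$. Both $\iota(p)$ and the graded commutator with $B(p)^\dagger$ obey the graded Leibniz rule, and both send $p'+B(p')$ to $\la p,p'\ra$. They therefore agree on $Dy$. For odd $y$ this reads
\begin{equation}
\{B(p)^\dagger-\iota(p)\}\,Dy=-(Dy)B(p)^\dagger ,
\end{equation}
and hence, for any polynomial $x$,
\begin{equation}
(D(B(p)x)\,|\,Dy)=-(Dx\,|\,Dy)\,B(p)^\dagger .
\end{equation}
Starting from $(1|Dy)=y$, we obtain $(Dx|Dy)=-yx^\dagger$ for all odd $x$ and $y$. Putting $y=x$ and taking the mean gives (\ref{identity}).

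\subsection{Correlation functions of an arbitrary beam}

Write $D_{\rm odd}=D_1+D_3+\cdots$. By (\ref{identity}), the rule $(D_{\rm odd}x)\Omega\mapsto x\Omega$, for odd $x$, is a well defined linear contraction. Extend it by continuity, and by zero on the orthogonal complement of its domain, to a contraction $\mathcal C:\Lambda^{\rm odd}\otimes\HH\to\HH$.

Let $\mathcal V_s$ act as $S_s$ on every factor in $\Lambda$ and as $V_s$ on $\HH$. The domain of the rule is invariant under this unitary group, and so is its complement. It follows that $\mathcal C\mathcal V_s=V_s\mathcal C$. The operator $Tp=\mathcal C^\dagger B(p)\Omega$ therefore satisfies, for every odd polynomial $x$,
\begin{equation}\label{T}
\la B(p)^\dagger x\ra=\la Tp,(D_{\rm odd}x)\Omega\ra,\qquad \|T\|\le1,\qquad TS_s=\mathcal V_sT .
\end{equation}
Let $T(p;p_J)\in\HH$ be the partial scalar product of $p_J$ with $Tp$. It is linear in $p$ and antilinear in $p_J$. Written out, (\ref{T}) is
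\begin{equation}\label{Wick}
\la B(p)^\dagger B(p_1)\cdots B(p_n)\ra=\sum_{|J|\ {\rm odd}}\sgn(J)\,\la T(p;p_J),\,x_{J^c}\Omega\ra\qquad(n\ {\rm odd}).
\end{equation}

Wick's recursion has the same form, with only $|J|=1$ present and with $T(p;p_j)$ proportional to $\Omega$. In a general beam the contractions fluctuate, and they may involve more than two fields. The bound $\|T\|\le1$ says that they are nevertheless square summable. This will take the place of decay of correlations.

\section{Interaction of a system with the beam}

\subsection{The Hamiltonian}

The system has finitely many states, and contains $N_{\rm sys}$ Fermions. We take
\begin{equation}\label{H}
H=\omega N_{\rm sys}+H_0+\lambda^2H_1+H_B+\rmi\lambda\int d\theta\,\kappa(\theta)\{f_0^\dagger(\theta)\tilde c-\tilde c^\dagger f_0(\theta)\},
\end{equation}
where $H_B$ generates $V_s$ and $\kappa\ge0$. The Hermitian system operators $N_{\rm sys}$, $H_0$ and $H_1$ commute with each other, and may include arbitrary interactions.

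As in \cite{G}, the full operator $\tilde c$ is the product of a restricted operator $c$ and the parity operator of the bath, so that it anticommutes with the field. The operator $c$ lowers $N_{\rm sys}$ by one, and is otherwise arbitrary. We split it as
\begin{equation}
c=\sum_\nu c_\nu,\qquad [H_0,c_\nu]=-\nu c_\nu .
\end{equation}
The transition frequencies are $\omega_\nu=\omega+\nu$. The parameter $\omega$ moves them all together, as a gate voltage would. The model of \cite{G} has the single offset $\nu=0$.

Define $g$ by $\hat g=\sqrt{2\pi}\,\kappa$. Our one regularity assumption concerns the coupling, and not the state of the beam. It is that
\begin{equation}\label{g}
\int(1+|v|)^{1+2\delta}|g(v)|^2dv<\infty\qquad\text{for some }0<\delta<\tfrac12 .
\end{equation}
This makes $\kappa$ bounded and continuous. For massive particles $\kappa$ must thus vanish at threshold, and any positive power law is allowed there.

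We use the slow time $t=\lambda^2v$, and the interaction picture with respect to $\omega N_{\rm sys}+H_0+H_B$. With the composite index $\alpha=(\nu,\pm)$, put
\begin{equation}
\varepsilon_{\nu\pm}=\pm\omega_\nu,\qquad g_{\nu+}=g\,\mathbf n_+,\quad g_{\nu-}=g^*\mathbf n_-,\qquad s_{\nu+}=\tilde c_\nu,\quad s_{\nu-}=\tilde c_\nu^\dagger .
\end{equation}
The exact evolution operator obeys $dU^\lambda/dt=K(t)U^\lambda$ and $U^\lambda(0)=1$, with the bounded anti-Hermitian generator
\begin{equation}\label{K}
K(t)=-\rmi H_1+\frac1\lambda\sum_\alpha b_\alpha(t/\lambda^2)\,s_\alpha,\qquad b_\alpha(v)=\rme^{-\rmi\varepsilon_\alpha v}B(S_vg_\alpha).
\end{equation}
The initial state is the product of the state of the beam and an arbitrary state of the system.

\subsection{Input and output modes}

The input mode with carrier frequency $\omega_\nu$ and envelope $\varphi\in L^2(\mathbb R)$ is
\begin{equation}\label{modes}
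F^\lambda_\alpha(\varphi)=B(p),\qquad p(v)=\lambda\,\varphi(\lambda^2v)\,\rme^{-\rmi\varepsilon_\alpha v}\,\mathbf n_\pm .
\end{equation}
Output modes are defined, as in \cite{G}, by the field at a final time. The operators of interest are thus
\begin{equation}\label{ops}
U^\lambda(t)^\dagger a\,U^\lambda(t),\qquad F_\alpha^\lambda(\varphi),\qquad U^\lambda(t)^\dagger F^\lambda_\alpha(\varphi)\,U^\lambda(t),
\end{equation}
where $t\ge0$, and $a$ is any system operator, full or restricted.

\subsection{The white noise limit}\label{sec:thm}

Put $\gamma_\nu=2\pi\kappa(\omega_\nu)^2$ and $\bar N_\nu=N(\omega_\nu)$. Let $F_\nu(t)$ be independent Fermionic Wiener processes. Their moments obey Wick's theorem, with
\begin{equation}
dF_\nu^\dagger dF_\nu=\bar N_\nu\,dt,\qquad dF_\nu dF_\nu^\dagger=(1-\bar N_\nu)\,dt ,
\end{equation}
and all other contractions zero. We write $F_{\nu+}(\varphi)=\int\varphi\,dF_\nu^\dagger$ and $F_{\nu-}(\varphi)=\int\varphi\,dF_\nu$. The Ito equation of \cite{G}, with one noise for each transition frequency, is
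\begin{align}\label{Ito}
dU={}&\sum_\nu\sqrt{\gamma_\nu}\,\{dF_\nu^\dagger\tilde c_\nu+dF_\nu\tilde c_\nu^\dagger\}U-\rmi(H_1+H_L)U\,dt\nonumber\\
&-\sum_\nu\frac{\gamma_\nu}2\{(1-\bar N_\nu)c_\nu^\dagger c_\nu+\bar N_\nu c_\nu c_\nu^\dagger\}U\,dt ,\qquad U(0)=1 .
\end{align}
We have included the level shift
\begin{equation}\label{HL}
H_L=\sum_\nu{\rm P}\!\!\int\frac{\kappa(\theta)^2\,d\theta}{\theta-\omega_\nu}\,\{N(\theta)\,c_\nu c_\nu^\dagger-(1-N(\theta))\,c_\nu^\dagger c_\nu\}.
\end{equation}
These principal values are Hilbert transforms of square integrable functions, and exist for almost every $\omega$.

\medskip\noindent\textbf{Theorem.}
\emph{Let the beam be ergodic, let the coupling satisfy (\ref{g}), and suppose that no non-zero difference $\nu-\nu'$ is a line of the beam. Then the following holds for all $\omega$ outside a set of measure zero, which depends only on the beam, on $\kappa$ and on the offsets $\nu$. The mean of any finite product of the operators (\ref{ops}), with arbitrary times and in arbitrary order, converges as $\lambda\to0$ to the mean of the same product with $U^\lambda$ and $F_\alpha^\lambda$ replaced by $U$ and $F_\alpha$.}

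\medskip
The condition on the lines excludes a periodic modulation of the beam which resonantly connects two transitions. It is empty when there is a single transition frequency.

The proof occupies Sects.~\ref{sec:noise}--\ref{sec:corr}. We discard at once the countably many $\omega$ for which one of the numbers $\pm(\omega_\nu+\omega_{\nu'})$ is a line. Since $0$ is a line, the $\varepsilon_\alpha$ are then distinct. Moreover, $\varepsilon_\alpha+\varepsilon_\beta$ is a line only if $\{\alpha,\beta\}=\{\nu+,\nu-\}$, in which case it is zero.

\section{Fermionic white noise from an ergodic beam}\label{sec:noise}

\subsection{Statistics of narrow band modes}\label{sec:gauss}

We show first that \emph{for almost every $\omega$, every moment of the $F^\lambda_\alpha(\varphi)$ tends to the corresponding moment of the $F_\alpha(\varphi)$.}

Since $\|F_\alpha^\lambda(\varphi)\|\le\|\varphi\|$, it is enough to consider envelopes for which $\hat\varphi$ is bounded and supported in some interval $[-L,L]$. Odd moments vanish. Let $n$ be odd, and let $p_0,\dots,p_n$ be wave packets (\ref{modes}) with such envelopes, and with central frequencies $\varepsilon_0,\dots,\varepsilon_n$. Then $|\hat p_j|\le C/\lambda$, and $\hat p_j(\theta)=0$ unless $|\theta-\varepsilon_j|\le L\lambda^2$. Any two central frequencies are related by $\varepsilon_l=\ell_{lj}(\varepsilon_j)$, where
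\begin{equation}\label{ell}
\ell_{lj}(\theta)=\pm\theta+\nu-\nu'
\end{equation}
is one of finitely many functions which do not depend on $\omega$.

Choose an integer $m>|\varepsilon_0|+1$. Let $\hat p_*$ be the indicator function of $[-m,m]$, multiplied by the vector $\mathbf n_\pm$ which occurs in $p_0$. The component $\xi_r$ of $Tp_*$ in $\Lambda^r\otimes\HH$ is a square integrable vector valued function of frequencies $\theta_1,\dots,\theta_r$. By the last relation in (\ref{T}), the same component of $Tp_0$ is obtained, for small $\lambda$, by multiplying $\xi_r$ by the scalar function $\hat p_0(\theta_1+\dots+\theta_r+q)$. Here $q$ is the spectral variable of $V_s$.

For $J=\{j\}$, let $\tau_J$ be the part of $T(p_0;p_j)$ orthogonal to $\Omega$. By ergodicity this is the part with $q\neq0$. For $J=\{j,l,\dots\}$ with $r\ge3$ elements, let $\tau_J=T(p_0;p_J)$. Fix $\eta>0$. The support properties and the Schwarz inequality give, for small $\lambda$,
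\begin{equation}\label{leb}
\|\tau_J\|^2\le\frac C{\lambda^2}\int_{|\theta-\varepsilon_j|\le L\lambda^2}\rho_\eta(\theta)\,d\theta ,
\end{equation}
where $C$ does not depend on $\eta$, and
\begin{equation}
\rho_\eta(\theta)=
\begin{cases}
\big\|E\big(\{q\ne0:|q+\theta-\ell_{0j}(\theta)|\le\eta\}\big)\,\xi_1(\theta)\big\|^2, & r=1,\\[6pt]
\displaystyle\int_{|\theta_2-\ell_{lj}(\theta)|\le\eta}\|\xi_r(\theta,\theta_2,\dots,\theta_r)\|^2\,d\theta_2\cdots d\theta_r, & r\ge3 .
\end{cases}
\end{equation}

These functions are integrable, and decrease to zero almost everywhere as $\eta\to0$. For $r\ge3$ this holds because the region of integration shrinks to a null set. For $r=1$ the limit vanishes unless $\ell_{0j}(\theta)-\theta$ is a non-zero line. With the upper sign in (\ref{ell}) this is excluded by hypothesis, and with the lower sign it occurs for only countably many $\theta$.

Restrict $\eta$ to $1,\frac12,\frac13,\dots$. There are then only countably many functions $\rho_\eta$, none of which depends on $\omega$ or on the envelopes. For almost every $\omega$, each $\varepsilon_\alpha$ is a Lebesgue point of all of them, and $\rho_\eta(\varepsilon_\alpha)\to0$. Letting $\lambda\to0$ and then $\eta\to0$ in (\ref{leb}), we find $\tau_J\to0$.

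The case $n=1$ of (\ref{Wick}) shows that $\la T(p_0;p_j),\Omega\ra=\la B(p_0)^\dagger B(p_j)\ra$. Thus (\ref{Wick}) becomes
\begin{equation}
\la B(p_0)^\dagger B(p_1)\cdots B(p_n)\ra=\sum_j(-1)^{j-1}\la B(p_0)^\dagger B(p_j)\ra\,\la x_{\{j\}^c}\ra+o(1),
\end{equation}
which is Wick's recursion. The two-point functions vanish for small $\lambda$ if the central frequencies differ. Otherwise they tend to their white noise values, provided that the $\omega_\nu$ are Lebesgue points of $N$. The assertion follows by induction on $n$.

\subsection{Ordered integrals and the level shift}\label{sec:area}

Gaussian statistics of the narrow band modes do not suffice for the theorem. The evolution operator contains time ordered integrals, and these involve the whole spectrum of the beam.

Divide $[0,\tau]$ into $M$ equal blocks. Let $k(v,v')=\sgn(v-v')/2\tau$ if $v$ and $v'$ are in the same block, and $k(v,v')=0$ otherwise. Define
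\begin{equation}\label{Q}
Q^{\alpha\beta}_{\tau,M}=\int_0^\tau\!\!\int_0^\tau k(v,v')\,b_\alpha(v)b_\beta(v')\,dv\,dv' ,
\end{equation}
and put
\begin{equation}\label{m}
m_{\nu+,\nu-}=\rmi\,{\rm P}\!\!\int\frac{\kappa^2N\,d\theta}{\theta-\omega_\nu},\qquad
m_{\nu-,\nu+}=-\rmi\,{\rm P}\!\!\int\frac{\kappa^2(1-N)\,d\theta}{\theta-\omega_\nu},
\end{equation}
with all other $m_{\alpha\beta}$ zero. Thus $\sum m_{\alpha\beta}s_\alpha s_\beta=\rmi H_L$. We shall prove that \emph{for almost every $\omega$ there is a constant $C$ such that, for all $M$,}
\begin{equation}\label{area}
\limsup_{\tau\to\infty}\big\|(Q^{\alpha\beta}_{\tau,M}-m_{\alpha\beta})\Omega\big\|\le CM^{-1/4}.
\end{equation}

\subsubsection{The variance}

We suppress the indices on $Q$. For $\varphi\in L^2(0,\tau)$ define
\begin{equation}\label{G}
G_\alpha\varphi=\int_0^\tau\varphi(v)\,\rme^{-\rmi\varepsilon_\alpha v}S_vg_\alpha\,dv .
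\end{equation}
This is a convolution, so $\|G_\alpha\|\le\sup|\hat g|$ for every $\tau$.

Expand $k(v,v')=\sum_je_j(v)k_j(v')$ in the basis $e_j(v)=\tau^{-1/2}\rme^{2\pi\rmi jv/\tau}$, $j\in\mathbb Z$. Direct integration gives
\begin{equation}
\|k_j\|\le\min\Big(\frac1{2M},\frac1{\pi|j|}\Big)\le w_j\equiv\frac1{M+|j|}.
\end{equation}
Since $k$ is antisymmetric, we have the two expansions
\begin{equation}
Q=\sum_jB(G_\alpha e_j)B(G_\beta k_j)=-\sum_jB(G_\alpha k_j)B(G_\beta e_j).
\end{equation}
They converge absolutely, because $\sum_j\|G_\alpha e_j\|^2=\tau\|g\|^2$, and so (\ref{T}) may be applied term by term. Using one expansion for each of the two fields, we find
\begin{align}
D_1Q&=\sum_l\{G_\alpha e_l\otimes B(G_\beta k_l)+G_\beta e_l\otimes B(G_\alpha k_l)\},\label{D1}\\
D_2Q&=\sum_lG_\alpha e_l\wedge G_\beta k_l .\label{D2}
\end{align}

Let $y=Q-\la Q\ra$ and $z_j=\overline{G_\beta k_j}$. Up to an additive constant, $Q^\dagger=-\sum_jB(G_\alpha e_j)^\dagger B(z_j)$. Since $\la y\ra=0$, we have $\|y\Omega\|^2=\la Q^\dagger y\ra$, and (\ref{T}) gives
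\begin{equation}\label{var}
\|y\Omega\|^2=-\la Z,y\Omega\ra-\sum_j\big\la TG_\alpha e_j,\ \{B(z_j)D_1Q+z_j\wedge D_2Q\}\Omega\big\ra ,
\end{equation}
where $Z=\sum_jT(G_\alpha e_j;z_j)$. We call the first term the direct term, and the others the exchange terms.

\subsubsection{The direct term and the mean}

Summing the series for $Z$, and using the covariance of $T$, we get
\begin{equation}\label{Z}
Z=\int_0^\tau dv\,\rme^{-\rmi(\varepsilon_\alpha+\varepsilon_\beta)v}\,V_v\int_0^\tau dv'\,k(v,v')\,\rme^{\rmi\varepsilon_\beta(v-v')}\zeta(v-v'),
\end{equation}
with $\zeta(s)=T(g_\alpha;S_{-s}\bar g_\beta)$. This function does not depend on $\omega$, and it belongs to $L^2(\mathbb R;\HH)$ because $\hat g$ is bounded.

The Carleson--Hunt theorem \cite{CH,Graf} states that, for scalar $\zeta$,
\begin{equation}
\int d\varepsilon\,\sup_{L\in\mathbb R}\Big|\int_0^L\rme^{\rmi\varepsilon s}\zeta(s)\,ds\Big|^2\le C\int|\zeta(s)|^2ds .
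\end{equation}
Summing over components extends this to functions with values in $\HH$. By approximation with functions of compact support, the integrals $\int_0^L\rme^{\rmi\varepsilon s}\zeta(s)\,ds$ then converge in norm as $L\to\pm\infty$, for almost every $\varepsilon$.

Suppose that $\varepsilon_\beta$ is such a point. The inner integral in (\ref{Z}), multiplied by $\tau$, is bounded. When $v$ is far from both ends of its block, it is close to
\begin{equation}
Z_\infty=\frac12\int\sgn(s)\,\rme^{\rmi\varepsilon_\beta s}\zeta(s)\,ds .
\end{equation}
By the mean ergodic theorem, $Z\to E(\{\varepsilon_\alpha+\varepsilon_\beta\})Z_\infty$ as $\tau\to\infty$. This vector is zero unless $\varepsilon_\alpha+\varepsilon_\beta=0$, and then it is a multiple of $\Omega$. As $y\Omega$ is orthogonal to $\Omega$, the direct term is $o(1)\|y\Omega\|$.

The mean $\la Q\ra$ is given by (\ref{Z}) with $V_v$ omitted, and with the square integrable scalar function $\zeta(s)=\la B(S_sg_\alpha)B(g_\beta)\ra$. By the same argument it tends to zero if $\varepsilon_\alpha+\varepsilon_\beta\ne0$. In the two remaining cases $\zeta(s)$ is $\int\kappa^2N\rme^{\rmi\theta s}d\theta$ or $\int\kappa^2(1-N)\rme^{-\rmi\theta s}d\theta$, and the limit $Z_\infty$ equals the Hilbert transform (\ref{m}) almost everywhere. Hence $\la Q\ra\to m_{\alpha\beta}$ for almost every $\omega$.

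\subsubsection{The exchange terms}

Let $T'$ be the part of $T$ in $\Lambda^1\oplus\Lambda^3$. By (\ref{D1},\ref{D2}), the right hand vector in the $j$th exchange term is a sum of vectors $G_{\alpha'}e_l\wedge\xi$, with $\alpha'\in\{\alpha,\beta\}$ and $\|\xi\|\le Cw_jw_l$. It is therefore enough to estimate
\begin{equation}
\sum_{j,l}\sigma_{jl}w_jw_l,\qquad \sigma_{jl}=\|\iota(G_{\alpha'}e_l)\,T'G_\alpha e_j\| .
\end{equation}

Since $T$ and the $G_\alpha$ are bounded, and the exterior degree is at most three,
\begin{equation}\label{row}
\sum_l\sigma_{jl}^2\le3\|G_{\alpha'}\|^2\|G_\alpha\|^2\le C .
\end{equation}
For the sum over $j$ we use Parseval's identity, the covariance of $T$, and Plancherel's theorem:
\begin{equation}\label{col}
\sum_j\sigma_{jl}^2=\int_0^\tau\|\iota(S_{-v}G_{\alpha'}e_l)\,T'g_\alpha\|^2dv\le\int|\widehat{G_{\alpha'}e_l}(\theta)|^2\rho(\theta)\,d\theta .
\end{equation}
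In the last step the $v$ integral has been extended to the whole line. The function $\rho$ is, up to normalization, the one-particle frequency density of the vector $T'g_\alpha$. It is integrable, and independent of $\omega$, $\tau$ and $M$.

With $u=(\theta-\varepsilon_{\alpha'})\tau/2\pi$ we have
\begin{equation}
|\widehat{G_{\alpha'}e_l}(\theta)|^2\le\frac{C\tau}{(1+|u+l|)^2},\qquad
\sum_l\frac{w_l^{4/3}}{(1+|u+l|)^2}\le\frac C{(M+|u|)^{4/3}} .
\end{equation}
The second inequality follows on splitting the sum at $|u+l|=(M+|u|)/2$.

The integral of $\rho$ against a symmetric decreasing kernel centred at $\varepsilon$ is at most the integral of the kernel times the Hardy--Littlewood maximal function $\rho^*(\varepsilon)$, and $\rho^*$ is finite almost everywhere \cite{Graf}. Also $\sum_jw_j^{4/3}\le CM^{-1/3}$. Thus (\ref{row},\ref{col}) give, for almost every $\omega$,
\begin{equation}
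\sum_{j,l}\sigma_{jl}^2\,(w_j^{4/3}+w_l^{4/3})\le CM^{-1/3}.
\end{equation}
By the Schwarz inequality,
\begin{equation}
\sum_{j,l}\sigma_{jl}w_jw_l\le\Big(\sum_{j,l}\sigma_{jl}^2(w_jw_l)^{2/3}\Big)^{1/2}\Big(\sum_{j,l}(w_jw_l)^{4/3}\Big)^{1/2}\le CM^{-1/2}.
\end{equation}
Equation (\ref{var}) now reads $\|y\Omega\|^2\le o(1)\|y\Omega\|+CM^{-1/2}$, and (\ref{area}) follows.

\subsubsection{Other intervals and other vectors}\label{sec:other}

Translating the interval $[0,\tau]$ conjugates $Q$ by $V_s$ and multiplies it by a phase, which is unity whenever $m_{\alpha\beta}\ne0$. The norm in (\ref{area}) is therefore unchanged.

As an integral operator, $k$ has norm at most $1/2M$, and hence $\|[Q,B(p)]\|\le C\|p\|/M$. It follows that (\ref{area}) remains true if $\Omega$ is replaced by $P\Omega$, where $P$ is a product of $n$ fields $B(p)$ with $\|p\|\le1$. The constant now depends on $n$, but the estimate is uniform in the functions $p$ and in the position of the interval.

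\section{Derivation of the quantum stochastic differential equation}\label{sec:qsde}

From now on $\omega$ is a frequency for which the results of Sect.~\ref{sec:noise} hold. Fix $t>0$, and consider the dyadic subintervals $I$ of $[0,t]$, of lengths $h=t,t/2,t/4,\dots$. Let $U_I$ be the exact evolution operator over $I$, and define the anti-Hermitian operators
\begin{equation}
X_I=\int_IK(t')\,dt',\qquad A_I=\frac12\int_I\!\int_I\sgn(t'-t'')K(t')K(t'')\,dt'dt'' .
\end{equation}
If $I_1$ and $I_2$ are the earlier and later halves of $I$, then in an obvious notation
\begin{equation}\label{chen}
U_I=U_2U_1,\qquad X_I=X_1+X_2,\qquad A_I=A_1+A_2+\tfrac12[X_2,X_1].
\end{equation}

We compare $U^\lambda(t)$ with the time ordered product, over the dyadic intervals of length $\Delta$,
\begin{equation}\label{Y}
Y^\lambda_\Delta=\prod_{|I|=\Delta}\exp(X_I-\rmi H_L\Delta).
\end{equation}
Let $\psi=\chi\otimes P\Omega$, where $\chi$ is a unit vector of the system and $P$ is as in Sect.~\ref{sec:other}. The factors of $P$ may depend on $\lambda$, but their number is fixed. We shall prove that
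\begin{equation}\label{approx}
\lim_{\Delta\to0}\ \limsup_{\lambda\to0}\ \|(U^\lambda(t)-Y^\lambda_\Delta)\psi\|=0 .
\end{equation}
Constants $C$ below are independent of $\lambda$, $h$, $M$ and the position of $I$, and $\lambda$ is taken to be small.

\subsection{Localization in time}

The bound on $G_\alpha$ gives, for any interval of length $h\le t$,
\begin{equation}\label{Xb}
\|X_I\|\le Ch^{1/2}.
\end{equation}
If $I$ is divided into $M$ equal parts $I_j$, then by (\ref{K}) and (\ref{Q})
\begin{equation}\label{AQ}
\sum_jA_{I_j}+\rmi H_Lh=-h\sum_{\alpha,\beta}(Q^{\alpha\beta}_{h/\lambda^2,M}-m_{\alpha\beta})\,s_\alpha s_\beta+O(h^{3/2}).
\end{equation}
Here $Q$ is translated to the interval $I/\lambda^2$. The remainder collects the terms which contain $H_1$, and is bounded in norm by means of (\ref{Xb}).

The function $g$ has tails, so the fields which drive the system during different intervals do not anticommute exactly. To remove this difficulty, choose a dyadic length $h_*$ within a factor two of $|\log\lambda|^{-6}$, and divide physical time into cells of length $h_*/\lambda^2$. In $b_\alpha(v)$, replace $S_vg_\alpha$ by its restriction to the cell containing $v$.

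By (\ref{g}), this changes $b_\alpha(v)$ by at most $C(1+d)^{-1/2-\delta}$ in norm, where $d$ is the distance from $v$ to the boundary of its cell. The integral over $[0,t]$ of the norm of the change in $K$ is therefore at most
\begin{equation}\label{loc}
C\lambda\,h_*^{-1}(h_*/\lambda^2)^{1/2-\delta}=O(\lambda^\delta).
\end{equation}
The operators $U_I$ and $X_I$ change by at most this amount. The operators $A_I$ and $hQ$ also change by $O(\lambda^\delta)$: in each double integral we change one factor at a time, and bound the integral of the other factor by (\ref{Xb}) and (\ref{loc}). These errors are smaller than any power of $h_*$, so it is enough to prove (\ref{approx}) for the localized operators. We keep the same symbols for them.

The bound (\ref{Xb}) still holds for dyadic intervals. Inside a cell the restriction can only lower the norm of a test function, and for $h>h_*$ the error (\ref{loc}) is negligible. For $h\le\lambda^2$ we have $\|A_I\|\le Ch^2/\lambda^2\le Ch$. Each doubling in (\ref{chen}) increases the bound on $\|A_I\|/h$ by a constant, and so at all scales
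\begin{equation}\label{Alog}
\|A_I\|\le Ch|\log\lambda| .
\end{equation}

\subsection{Estimates which depend on the state}

The logarithm in (\ref{Alog}) is harmless on intervals shorter than $h_*$. On longer intervals we remove it by using the state of the beam.

For $h<h_*$, let $\DD_I$ be the unit ball of the total Hilbert space. For $h\ge h_*$, let $\DD_I$ be the set of vectors $O\psi$, where $O$ is any contraction in the $C^*$-algebra generated by the system operators and the field \emph{outside} $I/\lambda^2$. In both cases these sets have two properties.
\begin{itemize}
\item[a)] If $I_1$ and $I_2$ are the halves of $I$, then $\DD_I\subset\DD_{I_1}\cap\DD_{I_2}$.
\item[b)] A contraction formed from the operators $U$, $X$, $A$ of one half and their adjoints maps the set $\DD$ of the other half into itself.
\end{itemize}
For an operator $O$ associated with $I$ we define
\begin{equation}
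|O|_1=\sup_{\psi',\psi''\in\DD_I}|\la\psi',O\psi''\ra|,\qquad |O|_2=\sup_{\psi'\in\DD_I}\|O\psi'\| ,
\end{equation}
so that $|O|_1\le|O|_2\le\|O\|$.

For $h\ge h_*$, the localized $Q$ is an even function of the field inside $I/\lambda^2$. It commutes with the system operators and with the field outside, and therefore
\begin{equation}\label{Q2}
|Q-m_{\alpha\beta}|_2\le\|(Q-m_{\alpha\beta})\psi\| .
\end{equation}
Since $h_*/\lambda^2\to\infty$, we can apply (\ref{area}) with $M=1$ to all these intervals at once. Together with (\ref{AQ}) and (\ref{Alog}) this gives
\begin{equation}\label{mu}
|A_I|_2\le\mu(h)\,h,\qquad
\mu(h)=\begin{cases}C|\log\lambda|,&h<h_*,\\ C,&h\ge h_*,\end{cases}
\end{equation}
and we may assume $\mu\ge1$.

\subsection{Expansion of the evolution operator}

Define a unitary operator $W_I$ and a remainder $R_I$ by
\begin{equation}
U_I=\rme^{X_I}W_I,\qquad W_I=1+A_I+R_I .
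\end{equation}
Let $r(h)$ be the largest value of $|R_I|_1$ among the dyadic intervals of length $h$. Because $A_I$ is anti-Hermitian, $\|(W_I-1)\psi'\|^2=-2\,{\rm Re}\la\psi',R_I\psi'\ra$, and the same holds with $W_I^\dagger$ on the left. Thus
\begin{equation}\label{W2}
|W_I-1|_2,\ |W_I^\dagger-1|_2\le\sqrt{2r(h)} .
\end{equation}

Now let $I$ have length $2h$. By (\ref{chen}), $W_I=\Phi W_2'W_1$, where
\begin{equation}
W_2'=\rme^{-X_1}W_2\rme^{X_1},\qquad
\Phi=\rme^{-X_1-X_2}\rme^{X_2}\rme^{X_1}=1+\tfrac12[X_2,X_1]+O(h^{3/2}).
\end{equation}
Subtracting $1+A_I$ gives the identity
\begin{align}\label{rec}
R_I={}&R_2+W_2R_1+(W_2-1)A_1+(W_2'-W_2)W_1\nonumber\\
&+(\Phi-1)(W_2'W_1-1)+\big(\Phi-1-\tfrac12[X_2,X_1]\big).
\end{align}
In the fourth and fifth terms we substitute
\begin{align}
W_2'-W_2&=(\rme^{-X_1}-1)(W_2-1)\rme^{X_1}+(W_2-1)(\rme^{X_1}-1),\\
W_2'W_1-1&=\rme^{-X_1}(W_2-1)U_1+(W_1-1).
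\end{align}
Write $r=r(h)$ and $\mu=\mu(h)$. By a), b), (\ref{Xb}), (\ref{mu}) and (\ref{W2}), the six terms of (\ref{rec}) are bounded in $|\cdot|_1$, in order, by
\begin{equation}
r,\qquad r,\qquad \mu h\sqrt{2r},\qquad Ch^{1/2}(\mu h+r),\qquad Ch\sqrt r,\qquad Ch^{3/2}.
\end{equation}
Since $2\mu h\sqrt r\le h^{1/2}r+\mu^2h^{3/2}$, we obtain the linear recursion
\begin{equation}
\frac{r(2h)}{2h}\le(1+Ch^{1/2})\,\frac{r(h)}h+C\mu(h)^2h^{1/2}.
\end{equation}

For fixed $\lambda$ the generator $K$ is bounded, so $r(h)/h\to0$ as $h\to0$. The product of the factors $1+Ch^{1/2}$ over all dyadic scales is finite. We can therefore iterate upwards from arbitrarily short intervals, with the result
\begin{equation}\label{r}
\frac{r(h)}h\le C\big(h^{1/2}+|\log\lambda|^2h_*^{1/2}\big)\le C\big(h^{1/2}+|\log\lambda|^{-1}\big).
\end{equation}

\subsection{Comparison with the discrete evolution}

Let $M$ be a power of two and $h=M\Delta$, and take $\lambda$ so small that $h_*\le\Delta$. Let $Y_I$ be the product of the $M$ factors of (\ref{Y}) which belong to the parts $I_j$ of an interval $I$ of length $h$. Expanding the exponentials, we find
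\begin{equation}
Y_I=\rme^{X_I}\{1+A_I'+O_M(h^{3/2})\},\qquad A_I'=\tfrac12\sum_{j>l}[X_{I_j},X_{I_l}]-\rmi H_Lh .
\end{equation}
The subscript $M$ indicates that a constant may depend on $M$. The operator $A'_I$ is anti-Hermitian, and has norm at most $C_Mh$. Hence
\begin{equation}
Y_I^\dagger U_I-1=(A_I-A_I')+R_I-A_I'(W_I-1)+O_M(h^{3/2}).
\end{equation}
By repeated use of (\ref{chen}), $A_I-A_I'$ is exactly the left hand side of (\ref{AQ}). From (\ref{area}), (\ref{Q2}), (\ref{W2}) and (\ref{r}) we conclude that
\begin{equation}\label{local}
\limsup_{\lambda\to0}|Y_I^\dagger U_I-1|_1\le ChM^{-1/4}+C_Mh^{3/2}.
\end{equation}

Let $\psi_I$ and $\psi_I'$ be the vectors obtained from $\psi$ by the exact and the discrete evolution up to the beginning of $I$. Both belong to $\DD_I$, and
\begin{equation}
\la Y_\Delta^\lambda\psi,U^\lambda(t)\psi\ra-\|\psi\|^2=\sum_{|I|=h}\la\psi_I',(Y_I^\dagger U_I-1)\psi_I\ra .
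\end{equation}
There are $t/h$ terms, and both evolutions are unitary. Thus (\ref{local}) gives
\begin{equation}
\limsup_{\lambda\to0}\|(U^\lambda(t)-Y_\Delta^\lambda)\psi\|^2\le CM^{-1/4}+C_M(M\Delta)^{1/2}.
\end{equation}
Letting $\Delta\to0$ and then $M\to\infty$ proves (\ref{approx}).

\subsection{The Ito equation}\label{sec:ito}

We return to the unlocalized operators. Since $\hat g$ is bounded and continuous, for each fixed interval of length $\Delta$
\begin{equation}\label{XF}
\Big\|X_I+\rmi H_1\Delta-\sum_\alpha\sqrt{\gamma_\nu}\,F^\lambda_\alpha(1_I)\,s_\alpha\Big\|\to0\qquad\text{as }\lambda\to0 .
\end{equation}
The white noise counterpart of (\ref{Y}) is therefore
\begin{equation}\label{Yw}
Y_\Delta=\prod_{|I|=\Delta}\exp\Big\{\sum_\alpha\sqrt{\gamma_\nu}\,F_\alpha(1_I)\,s_\alpha-\rmi(H_1+H_L)\Delta\Big\}.
\end{equation}
We need the standard fact that $Y_\Delta\to U(t)$ and $Y_\Delta^\dagger\to U(t)^\dagger$ strongly, and we recall why it holds.

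Represent the noise by independent vacuum Fermi noises \cite{AW}, as $F_\nu=(1-\bar N_\nu)^{1/2}\FF_\nu+\bar N_\nu^{1/2}\FF_\nu'^\dagger$. Numbering all of these by $m$, we can write (\ref{Ito}) as
\begin{equation}\label{vac}
dU=\Big\{\sum_m(d\FF_m^\dagger L_m-L_m^\dagger d\FF_m)-\Gamma\,dt\Big\}U,\qquad
\Gamma=\rmi(H_1+H_L)+\frac12\sum_mL_m^\dagger L_m .
\end{equation}
The $L_m$ are the operators $\{\gamma_\nu(1-\bar N_\nu)\}^{1/2}\tilde c_\nu$ and $(\gamma_\nu\bar N_\nu)^{1/2}\tilde c_\nu^\dagger$. An equation of this form with bounded coefficients has a unique solution, and the solution is unitary \cite{AH,HP}.

In normal order, one factor of (\ref{Yw}) is
\begin{equation}
1+\sum_m(\Delta\FF_m^\dagger L_m-L_m^\dagger\Delta\FF_m)-\Gamma\Delta ,
\end{equation}
plus normally ordered terms with two increments, plus a term of norm $O(\Delta^{3/2})$. Take matrix elements between vectors in which the particles occupy a fixed finite set of bounded continuous wave functions. A destruction increment commutes with the earlier factors. Acting on such a vector, it gives a vector of the same kind, of size $O(\Delta)$. The terms with two increments therefore contribute $O(\Delta^2)$.

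These matrix elements thus obey Euler's scheme, with error $o(\Delta)$ per step, for the finite system of linear differential equations which (\ref{vac}) imposes on the matrix elements of $U$. Hence $Y_\Delta\to U(t)$ weakly. All these operators are unitary, so the convergence is strong, and so is that of the adjoints.

\section{Correlation functions and the master equation}\label{sec:corr}

\subsection{Convergence of correlation functions}

The vectors for finite $\lambda$ and those of the white noise theory lie in different Hilbert spaces, and we compare them through polynomials. Call $\phi=\sum_i\chi_i\otimes P_i\Omega$ a \emph{polynomial vector} if the sum is finite and each $P_i$ is a product of white noise modes $F_\alpha(\varphi)$, acting on the white noise state. Let $\phi^\lambda$ be the same expression formed from the $F_\alpha^\lambda(\varphi)$ and the state of the beam.

We write $\psi^\lambda\to\psi$ if for each $\eta>0$ there is a polynomial vector $\phi$ with
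\begin{equation}
\|\psi-\phi\|<\eta,\qquad\limsup_{\lambda\to0}\|\psi^\lambda-\phi^\lambda\|<\eta .
\end{equation}
By Sect.~\ref{sec:gauss}, the scalar product of two such families tends to the scalar product of their limits.

The relation $\psi^\lambda\to\psi$ is clearly preserved when a system operator is applied to both sides, or when $F_\alpha^\lambda(\varphi)$ is applied to the left and $F_\alpha(\varphi)$ to the right. By (\ref{XF}) it is preserved by the pair $Y^\lambda_\Delta$, $Y_\Delta$ and by their adjoints, because the exponential series converge in norm uniformly in $\lambda$.

Equation (\ref{approx}) and Sect.~\ref{sec:ito} now give $U^\lambda(t)\phi^\lambda\to U(t)\phi$ for each polynomial vector. By unitarity, $U^\lambda(t)\psi^\lambda\to U(t)\psi$ whenever $\psi^\lambda\to\psi$. For the adjoint we note that
\begin{equation}
\|(U^\lambda(t)^\dagger-Y_\Delta^{\lambda\dagger})\psi^\lambda\|=\|\psi^\lambda-U^\lambda(t)Y_\Delta^{\lambda\dagger}\psi^\lambda\|\ \to\ \|\psi-U(t)Y_\Delta^\dagger\psi\| .
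\end{equation}
The right hand side vanishes as $\Delta\to0$, so $U^\lambda(t)^\dagger\psi^\lambda\to U(t)^\dagger\psi$ as well.

The factors of any product of the operators (\ref{ops}) can therefore be applied one at a time to $\chi\otimes\Omega$. Taking the scalar product with $\chi\otimes\Omega$, and averaging over $\chi$ if the initial state of the system is mixed, completes the proof of the theorem.

\subsection{The master equation}

The consequences of the Ito equation worked out in \cite{G} now apply to the limit. The output obeys $dF_{\nu,\rm out}=dF_\nu+\sqrt{\gamma_\nu}\,\tilde c_\nu(t)\,dt$. The reduced density operator converges, for every $t$, to the solution of
\begin{align}\label{ME}
\frac{d\rho_{\rm sys}}{dt}={}&-\rmi[H_1+H_L,\rho_{\rm sys}]
+\sum_\nu\frac{\gamma_\nu}2(1-\bar N_\nu)\{2c_\nu\rho_{\rm sys}c_\nu^\dagger-[c_\nu^\dagger c_\nu,\rho_{\rm sys}]_+\}\nonumber\\
&+\sum_\nu\frac{\gamma_\nu}2\bar N_\nu\{2c_\nu^\dagger\rho_{\rm sys}c_\nu-[c_\nu c_\nu^\dagger,\rho_{\rm sys}]_+\}.
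\end{align}

\subsection{Beams which are not ergodic}

Every stationary beam is an average of ergodic ones \cite[Sect.~4.3 and Example~5.2.21]{BR}. With a single transition frequency the theorem applies to each component. By Fubini's theorem and bounded convergence, any given correlation function then converges, for almost every $\omega$, to the average of its white noise values. In this case the most general stationary beam acts as white noise in which $\bar N$ and $H_L$ are classical random variables, constant in time.

\section{Examples}

\subsection{A train of pulses}

Divide time into slots of unit length, with a uniformly distributed origin. Let $p$ be a normalized wave packet supported in one slot. In slot $n$ place $x_n$ Fermions in the translate of $p$, where $x_n\in\{0,1\}$ is any stationary ergodic sequence, of mean $\bar x$. Given the sequence and the origin, different slots are independent, and so the beam is ergodic. Its occupation spectrum is
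\begin{equation}
N(\theta)=\bar x\,|\hat p(\theta)|^2 .
\end{equation}

The intensity correlations are those of the sequence $x_n$. They can decay arbitrarily slowly, and for a quasiperiodic sequence they do not decay at all. The beam then satisfies neither Wick's theorem nor the clustering hypotheses of \cite{FLY,Reese}. Nevertheless, for almost every $\omega$, every system with a single transition frequency obeys (\ref{Ito}) and (\ref{ME}) in the limit, and is sensitive to the sequence only through $\bar x$.

\subsection{The Fermi edge}

Take a Fermi sea at zero temperature, and let $\omega_\nu$ be the Fermi energy. The mean occupation of the mode created by $F^\lambda_{\nu+}(\varphi)$ tends to
\begin{equation}
\frac1{2\pi}\int_{-\infty}^0|\hat\varphi(\theta)|^2d\theta .
\end{equation}
This is not of the form $\bar N\|\varphi\|^2$ for any constant $\bar N$. The noise remains coloured however weak the coupling is. An exceptional set of frequencies is therefore needed in the theorem, even for Gaussian beams.

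\subsection{The harmonic oscillator in a Boson beam}

Let $r_n=\pm1$ be the stationary process generated by the shifts of the Rudin--Shapiro sequence. It is ergodic, and it satisfies \cite{Que}
\begin{equation}\label{RS}
\la r_nr_{n'}\ra=\delta_{nn'},\qquad\Big|\sum_{n=m+1}^{m+L}r_n\rme^{\rmi n\theta}\Big|\le C\sqrt L\quad\text{for all }m,L,\theta .
\end{equation}
Consider a Boson beam in a coherent state whose amplitude $\beta(v)$ equals $r_n$ in the $n$th unit slot, again with a random origin. This beam is stationary and ergodic. Its occupation spectrum $N(\theta)=4\sin^2(\theta/2)/\theta^2$ is smooth, bounded, and positive almost everywhere.

Let it drive an oscillator of frequency $\omega$ and damping rate $\gamma$, initially in its ground state, according to the Langevin equation of \cite{GC}. The oscillator is at time $v$ in a mixture of coherent states, with amplitudes
\begin{equation}
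-\sqrt\gamma\int_0^v\rme^{-(\rmi\omega+\gamma/2)(v-v')}\beta(v')\,dv' .
\end{equation}
By (\ref{RS}) and an integration by parts, these are bounded by a constant $C'$ independent of $\gamma$ and $v$. Hence $\la a^{\dagger j}a^j\ra\le C'^{2j}$ for all $j$.

The white noise master equation predicts instead $\la a^{\dagger j}a^j\ra=j!\,\{N(\omega)(1-\rme^{-\gamma v})\}^j$. For fixed $\gamma v>0$ and large $j$ the two are incompatible. Thus the Bosonic analogue of the theorem fails at almost every frequency.

\section{Conclusions}

Fermionic white noise does not have to be postulated, nor derived from a Gaussian or rapidly mixing bath. At almost every frequency it is the weak coupling limit of every stationary ergodic Fermion beam. The reason is the identity (\ref{identity}), by which the anticommutation relations alone limit the correlations that a beam can carry. The last example shows that Bose statistics impose no such limit.

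The theorem concerns finite systems and fixed values of $\lambda^2v$, and it gives no rate of convergence. For a particular source, a rate would require quantitative information on the operator $T$ of (\ref{T}). It would be of interest to obtain this for the output of a strongly interacting quantum dot.

\end{document}
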